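\documentclass[12pt,leqno]{amsart}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}

\title{Torsion Massey products on conjugate projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Serre showed that conjugate complex projective manifolds need not be homeomorphic, and Schreieder found simply connected examples, which differ in their cohomology rings. We show that conjugation can also change the topology in ways the cohomology ring does not see. For every $n\geq 2$ there is a rational fourfold with torsion-free, algebraic cohomology on which a Massey product of divisor classes modulo $n$ computes a cross ratio that is an $n$-th root of unity. In particular, this fourfold is not formal over $\Z$. From it we obtain conjugate rational fourfolds with isomorphic integral cohomology rings and arbitrarily many homotopy types. We also obtain conjugate simply connected projective manifolds which are homotopy equivalent but not homeomorphic.
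\end{abstract}
\maketitle

\section{Introduction}

Applying a field automorphism $\sigma$ of $\C$ to the equations of a projective manifold $X$ yields a new one, the conjugate $X^\sigma$. Much of the topology survives this discontinuous operation. For instance, $X$ and $X^\sigma$ have the same Betti numbers and the same profinite homotopy type \cite{ArMa}. Nevertheless, Serre \cite{Serre} found conjugates with different fundamental groups, and it has been a problem ever since to determine how far the topology can change.

The simply connected case is more delicate, since then all homotopy and cohomology groups agree. Answering a question of Reed \cite{Reed}, Schreieder \cite{Sch} constructed simply connected conjugates, in dimensions at least ten, whose real cohomology algebras are not isomorphic. By \cite{DGMS}, the cohomology ring of a projective manifold determines its rational homotopy type, so one may wonder whether the ring accounts for every change in topology. This leads to two questions on simply connected projective manifolds which, to our knowledge, have remained open:
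\begin{enumerate}
\item Are conjugates with isomorphic integral cohomology rings homotopy equivalent?
\item Are homotopy equivalent conjugates homeomorphic?
\end{enumerate}
The basic test case for the first question is that of varieties with \emph{algebraic cohomology}, meaning that the cycle map $CH^*(X)\to H^*(X;\Z)$ is an isomorphism. For these, conjugation itself identifies the cohomology rings.

In this paper we answer both questions in the negative. We use an idea of Placini, Stelzig and Zoller \cite{PSZ}: after a configuration of subvarieties is blown up, a Massey product of divisor classes remembers a cross ratio $\chi$ of the configuration. Their product takes the value $\log|\chi|/\pi$ and is an invariant of the complex structure. We arrange that $\chi$ is forced to be a root of unity, so that $\log|\chi|=0$. The argument of $\chi$ then appears as an ordinary Massey product with finite coefficients, which is a homotopy invariant.

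\begin{thmintro}\label{Thm: formal}
For every $n\geq2$ there is a smooth projective rational fourfold, with torsion-free algebraic cohomology, which carries a nontrivial quadruple matric Massey product of divisor classes with coefficients in $\Z/n$. Its singular cochain algebra is not formal over $\Z$, nor over $\F_\ell$ for any prime $\ell$ dividing $n$.
\end{thmintro}

Thus the formality theorem of \cite{DGMS} fails at every prime, in a fixed dimension, even for simply connected varieties without torsion or odd cohomology. Since the Galois group moves roots of unity, it also moves the Massey product. This gives our main result.

\begin{thmintro}\label{Thm: conj}
Let $n\geq 3$ and $\zeta=e^{2\pi i/n}$. There is a smooth projective rational fourfold $Z$, defined over $\Q(\zeta)$ and with algebraic cohomology, such that for $\sigma,\rho\in\Aut(\C)$
\[
Z^\sigma\text{ and }Z^\rho\text{ are homotopy equivalent}\iff\sigma(\zeta)=\rho(\zeta)^{\pm1}.
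\]
The conjugates of $Z$ therefore fall into exactly $\varphi(n)/2$ homotopy types, although their integral cohomology rings are isomorphic by maps preserving the Chern classes.
\end{thmintro}

Among rational varieties, dimension four is the smallest possible, Remark~\ref{rem: dim}. Complete intersections in a product containing two of these fourfolds then answer the second question.

\begin{thmintro}\label{Thm: homeo}
There are conjugate simply connected projective manifolds of complex dimension nine which are homotopy equivalent but not homeomorphic.
\end{thmintro}

\subsection*{Related work}
Abelson \cite{Abelson} found conjugate projective manifolds with finite fundamental group which are not homotopy equivalent, and quasi-projective ones which are homotopy equivalent but not homeomorphic. Further examples were given in \cite{Shimada}, \cite{Charles} and \cite{BCG}. Sullivan \cite{Sul} studied the Galois action on the manifold structures of a fixed profinite homotopy type. Theorem~\ref{Thm: homeo} shows that conjugation can change the manifold within an honest homotopy type.

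Nontrivial Massey products modulo $\ell$ were found by Ekedahl \cite{Ekedahl} on projective surfaces that are not simply connected, and by Matei \cite{Matei} on complements of arrangements. In the other direction, Cirici and Horel \cite{CH} prove formality modulo $\ell$ in a range governed by the order of the Frobenius eigenvalue in $\F_\ell^\times$. Our varieties are defined over fields containing the $\ell$-th roots of unity, where this order is one. Hodge-theoretic secondary invariants of blow-ups go back to \cite{CCM}. The description of Massey products of exceptional divisors by linking numbers is used in \cite{MM1} and \cite{MMS}. Our invariant is a torsion counterpart of the pentagonal Massey tensor of \cite{NN}, and its dependence on a root of unity resembles that of the invariant of line arrangements in \cite{AFG}.

Two auxiliary techniques are borrowed. Marking cohomology classes by further blow-ups is due to Voisin \cite{Voi04} and is also used in \cite{Charles} and \cite{Sch}. Homotopy equivalent complete intersections with different Pontryagin classes were found by Libgober and Wood \cite{LW}.

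\section{Preliminaries and notation}\label{sec: prelim}

\subsection{Conjugate varieties}
For $\sigma\in\Aut(\C)$, conjugating cycles gives a ring isomorphism $CH^*(X)\to CH^*(X^\sigma)$ which preserves Chern classes. If $X$ and $X^\sigma$ have algebraic cohomology, we use it to identify $H^*(X;\Z)$ with $H^*(X^\sigma;\Z)$.

Smooth projective toric varieties have torsion-free algebraic cohomology. By the projective bundle and blow-up formulas, this property passes to products with projective spaces, and to blow-ups along centres which also have it. It implies that the odd cohomology vanishes with any coefficients. Finally, smooth projective rational varieties are simply connected.

\subsection{Classes with support}
A divisor on $X$ supported in a closed set $K$ has a class in $H^2(X,X\setminus K)$, which is additive and compatible with pullback. Let $w\in H^*(X)$ restrict to zero on a neighbourhood of the divisor. By excision, the product of $w$ with this class vanishes in $H^*(X,X\setminus K)$. We write $|D|$ for the union of the listed components of a divisor $D$.

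\subsection{Massey products}
Let $\mathcal A$ be an associative differential graded algebra over a commutative ring. Assume that $H(\mathcal A)$ is graded-commutative and that $H^3(\mathcal A)=H^5(\mathcal A)=0$. We use the following case of the matric Massey products of May \cite{May}.

\begin{definition}\label{def: massey}
Let $a,b$ be rows and $a',b'$ columns of classes in $H^2(\mathcal A)$, and let $c\in H^2(\mathcal A)$. Assume that the matrix products
\[
aa',\qquad a'b,\qquad bb',\qquad b'c,\qquad ca
\]
vanish in cohomology. Represent $a,a',b,b'$ by cocycles, denoted by the same letters. A defining system consists of cochains $\alpha,\beta$ and matrices of cochains $\gamma,\mu,\nu$ with
\[
d\alpha=aa',\quad d\gamma=a'b,\quad d\beta=bb',\quad d\mu=a\gamma-\alpha b,\quad d\nu=a'\beta-\gamma b'.
\]
Then $M=\alpha\beta-a\nu-\mu b'$ is a cocycle of degree $6$, and we set
\[
\langle a,a',b,b'\rangle c:=[M]\,c\in H^8(\mathcal A).
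\]
\end{definition}

\begin{lem}\label{lem: welldef}
Defining systems exist, and $\langle a,a',b,b'\rangle c$ is independent of all choices.
\end{lem}

\begin{proof}
The right hand sides of the equations for $\mu$ and $\nu$ are cocycles of degree $5$, hence exact. The set of classes $[M]$ does not depend on the representing cocycles \cite{May}, so we may fix these.

Since $H^3=0$, the cochains $\alpha,\beta,\gamma$ are unique up to coboundaries. Consider the substitutions
\[
(\alpha,\mu)\mapsto(\alpha+ds,\mu-sb),\qquad(\beta,\nu)\mapsto(\beta+ds,\nu+a's),
\]
\[
(\gamma,\mu,\nu)\mapsto(\gamma+ds,\mu+as,\nu-sb').
\]
They preserve defining systems, and change $M$ by $d(s\beta)$, by $-d(\alpha s)$ and by $0$, respectively. It remains to add cocycles to $\mu$ and $\nu$. This changes $[M]$ by multiples of entries of $a$ and $b'$, which are annihilated by $c$.
\end{proof}

\begin{rem}\label{rem: natural}\,
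\begin{enumerate}
\item By the lemma, the product is natural for maps between algebras satisfying our assumptions, and for change of coefficients.
\item It vanishes if the differential is zero. Hence it vanishes if $\mathcal A$ is \emph{formal}, that is, connected to its cohomology by quasi-isomorphisms of associative algebras.
\item Replacing all five inputs by their negatives changes its sign.
\item If a finite complex has torsion-free cohomology and is formal over $\Z$, then it is formal over every $\F_\ell$. Indeed, one may choose the intermediate algebras flat over $\Z$ and reduce modulo $\ell$.
\end{enumerate}
\end{rem}

\section{A rational fourfold}\label{sec: fourfold}

Fix $n\geq2$ and a primitive $n$-th root of unity $\zeta=e^{2\pi ik/n}$. On the torus $(\C^*)^2$ with coordinates $x,y$, consider the characters $x$ and $z=xy^n$. Let $S_0$ be a smooth projective toric compactification whose fan contains the four rays spanned by $\pm(0,1)$ and $\pm(n,-1)$. Along the four corresponding boundary curves, $x$ has order $0$ or $\pm n$. Denote the remaining boundary curves by $D_1,\dots,D_r$, let $m_i$ be the order of $x$ along $D_i$, and put $D=\sum m_iD_i$.

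For $\lambda\in\C^*$, let $K_\lambda$ and $L_\lambda$ be the closures of $\{x=\lambda\}$ and $\{z=\lambda\}$. They are closures of cosets of the one-parameter subgroups $(0,1)$ and $(n,-1)$. Hence they are smooth rational curves, and they are disjoint from the $D_i$. The curves $K_1$ and $L_1$ meet transversally in the $n$ points $(1,y)$ with $y^n=1$. Let $S$ be the blow-up of $S_0$ at two of these points,
\[
P=(1,1),\qquad Q=(1,\zeta),
\]
with exceptional curves $E_P,E_Q$. Let $D'_1,\dots,D'_4$ be the strict transforms of $K_1,L_1,K_2,L_2$, and put
\[
D'=\sum m'_jD'_j=D'_1-D'_2-D'_3+D'_4,\qquad g=\frac{(x-1)(z-2)}{(x-2)(z-1)}.
\]
On $S$ we then have
\begin{equation}\label{eqn: divs}
\dv(x)\equiv D\pmod n,\qquad\dv(g)=D',\qquad|D|\cap|D'|=\emptyset.
\end{equation}

Now let $X=X_\zeta$ be the blow-up of $S\times\CP^1\times\CP^1$ along the pairwise disjoint surfaces
\[
N_i=D_i\times\{i\}\times\CP^1\quad(1\leq i\leq r),\qquad N'_j=D'_j\times\CP^1\times\{j\}\quad(1\leq j\leq4).
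\]
It is a rational fourfold with torsion-free algebraic cohomology, defined over $\Q(\zeta)$, and $X_\zeta^\sigma=X_{\sigma(\zeta)}$.

Let $\pi:X\to S$ be the projection. We write $e_i,e'_j$ for the classes of the exceptional divisors and $d_i,d'_j$ for the pullbacks of $[D_i],[D'_j]$. We write $u,v$ for the pullbacks of the point classes of the two projective lines. With coefficients in $\Z/n$, form the rows $a,b$, the columns $a',b'$ and the class $c$ given by
\[
a=(m_ie_i)_i,\quad a'=(d_i-e_i)_i,\quad b=(m'_je'_j)_j,\quad b'=(d'_j-e'_j)_j,\quad c=\pi^*[E_P-E_Q].
\]
This section is devoted to the following computation.

\begin{thm}\label{thm: value}
The product $\mm:=\langle a,a',b,b'\rangle c\in H^8(X;\Z/n)$ is defined, and
\[
\langle\mm,[X]\rangle=\pm k\in\Z/n.
\]
\end{thm}

\begin{rem}
On the line $K_1$ with coordinate $y$, the points $0,\infty,Q,P$ have cross ratio $\chi=\zeta$. So the value is $\pm n\log\chi/2\pi i$ modulo $n$. It is the second curve $L_1$ through $P$ and $Q$ which forces $\chi^n=1$.
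\end{rem}

We start by representing $c$ by a cycle which avoids the centres.

\begin{lem}\label{lem: torus}
There is an embedded oriented torus $C\subset S\setminus(|D|\cup|D'|)$, homologous to $E_P-E_Q$, on which $x$ and $g$ have neither zeros nor poles, and such that
\[
\frac1{(2\pi i)^2}\int_C\frac{dx}x\wedge\frac{dg}g\equiv\pm k\pmod n.
\]
\end{lem}

\begin{proof}
For $j=1,2$, choose an embedded arc $\tau_j$ in $D'_j$ from $D'_j\cap E_P$ to $D'_j\cap E_Q$ which avoids the toric boundary and the other components of $D'$. Thicken it to a thin solid tube, fibred in discs transverse to $D'_j$, whose two end discs lie in $E_P$ and $E_Q$. Add the boundaries of the two solid tubes to the cycle $E_P-E_Q$, oriented so that the end discs cancel. The resulting surface $C$ consists of four annuli glued in a cycle. It is a torus homologous to $E_P-E_Q$, and it avoids the toric boundary and $|D'|$.

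The integral is the determinant of the winding numbers of $x$ and $g$ along a basis of $H_1(C)$. A meridian of one of the tubes bounds a disc transverse to $D'_j$. Along it, $x$ has winding number $0$ and $g$ has winding number $\pm1$. The image of a longitude in $(\C^*)^2$ is homotopic to the loop formed by the images of $\tau_1$ and $\tau_2$. On $\tau_1$ we have $x=1$. On $\tau_2$ we have $x=y^{-n}$, and $y$ moves from $1$ to $\zeta$, so its argument changes by an element of $2\pi(k/n+\Z)$. Thus the winding number of $x$ along the longitude is congruent to $\pm k$ modulo $n$.
\end{proof}

From now on, all coefficients in this section are in $\Z/n$. Put
\[
U=X\setminus\pi^{-1}|D|,\qquad U'=X\setminus\pi^{-1}|D'|.
\]
By \eqref{eqn: divs}, these open sets cover $X$. We regard the entries of $a,a'$ as classes in $H^2(X,U)$, and those of $b,b'$ as classes in $H^2(X,U')$.

\begin{lem}\label{lem: relative}
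We have $aa'=\pi^*[D]\cdot u$ in $H^4(X,U)$ and $bb'=\pi^*[D']\cdot v$ in $H^4(X,U')$.
\end{lem}

\begin{proof}
The only centre contained in $D_i\times\CP^1\times\CP^1$ or in $S\times\{i\}\times\CP^1$ is $N_i$, and $N_i$ is the transverse intersection of these two divisors. Their strict transforms are therefore disjoint, and have classes $d_i-e_i$ and $u-e_i$. So $(d_i-e_i)(u-e_i)=0$ in $H^4(X,U)$. Likewise $e_iu=0$ in $H^4(X,U)$, since $u$ is represented by the fibre over $\infty$. Hence
\[
e_i(d_i-e_i)=(d_i-e_i)u=d_iu.
\]
Multiplying by $m_i$ and summing gives the first equation. The second is proved in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: value}]
By \eqref{eqn: divs} and Lemma~\ref{lem: relative}, the products $aa'$ and $bb'$ vanish in $H^4(X)$. The entries of $a'b$ lie in $H^4(X,U\cup U')=0$. The class $c$ is Poincar\'e dual to
\[
\widetilde C=\pi^{-1}(C)=C\times\CP^1\times\CP^1\subset U\cap U',
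\]
so it annihilates all entries of $a$ and $b'$. Thus $\mm$ is defined.

We compute it in the algebra of cochains on those singular simplices which lie in $U$ or in $U'$. Restriction to these simplices is a multiplicative quasi-isomorphism. Represent the relative classes $a,a'$ by cocycles vanishing on $U$, and $b,b'$ by cocycles vanishing on $U'$. Choose any defining system. Since $a$ and $b'$ vanish on $\widetilde C$, we have
\begin{equation}\label{eqn: restrict}
\langle\mm,[X]\rangle=\langle M,[\widetilde C]\rangle=\langle\alpha\beta,[\widetilde C]\rangle.
\end{equation}

The restriction $\alpha|_U$ is a cocycle. The connecting map $\delta:H^3(U)\to H^4(X,U)$ sends its class to $aa'$. This map is injective, because $H^3(X)=0$.

The class of $dx/(2\pi ix)$ is an integral class on the complement of the toric boundary in $S$. By \eqref{eqn: divs}, its reduction modulo $n$ extends to a class $h\in H^1(S\setminus|D|)$, and $\delta h=\pm[D]$ in $H^2(S,S\setminus|D|)$. Hence $\delta(\pi^*h\cdot u)=\pm\pi^*[D]\cdot u$. Lemma~\ref{lem: relative} and the injectivity of $\delta$ now give
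\[
[\alpha|_U]=\pm\,\pi^*h\cdot u.
\]
In the same way $[\beta|_{U'}]=\pm\,\pi^*h'\cdot v$, where $h'$ is the reduction of the class of $dg/(2\pi ig)$. Therefore \eqref{eqn: restrict} equals $\pm\langle hh',[C]\rangle$, which is $\pm k$ by Lemma~\ref{lem: torus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: formal}]
Since $k$ is a unit modulo $n$, the class $\mm$ is nonzero and remains so modulo every prime dividing $n$. Now apply Remark~\ref{rem: natural}.
\end{proof}

\section{Conjugate fourfolds}\label{sec: conj}

Let now $\zeta=e^{2\pi i/n}$ and $X=X_\zeta$. A homotopy equivalence between conjugates of $X$ need not respect the inputs of $\mm$. We remove this freedom by blowing up curves.

\begin{lem}\label{lem: curves}
There are pairwise disjoint smooth rational curves $G_1,\dots,G_N\subset X$, defined over $\Q(\zeta)$, with the following properties.
\begin{enumerate}
\item Their classes span $H_2(X;\Q)$, and one of them has degree $-1$ on $e_1$.
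\item Each class that occurs does so at least three times, and different classes occur a different number of times.
\item A linear automorphism of $H_2(X;\Q)$ which fixes every $[G_l]$ up to sign is $\pm\mathrm{id}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be the blow-up of $S\times\CP^1$ along the curves $D_i\times\{i\}$, and $T'$ the blow-up along the curves $D'_j\times\{j\}$. A general fibre of the projection of $X$ to the second projective line is a copy of $T$. A general fibre of the projection to the first is a copy of $T'$.

Among the toric boundary curves and $E_P,E_Q$, choose a basis $(\Gamma_p)$ of $H_2(S;\Q)$. In $T$, consider the following smooth rational curves, making all choices over $\Q(\zeta)$:
\begin{enumerate}
\item[(i)] the curves $\Gamma_p\times\{0\}$;
\item[(ii)] a line $\{s_0\}\times\CP^1$ with $s_0\notin|D|\cup|D'|$;
\item[(iii)] a fibre of each exceptional divisor;
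\item[(iv)] for each $p$, the strict transform of the graph of an isomorphism $\Gamma_p\to\CP^1$;
\item[(v)] for each $i$, the strict transform of a line $\{s_i\}\times\CP^1$ with $s_i\in D_i$.
\end{enumerate}
Take the analogous curves in $T'$, using a different point in (ii).

In $H_2(X;\Q)$, the curves (i)--(iii) give a basis consisting of the $\Gamma_p$, two line classes $\ell,\ell'$, and the fibre classes $f_i,f'_j$. The curves of type (iii) include one of degree $-1$ on $e_1$. The class of a curve (iv) in $T$ has nonzero coefficients at $\Gamma_p$ and $\ell$. The class of a curve (v) has nonzero coefficients at $\ell$ and $f_i$. The same holds in $T'$ with $\ell'$ and $f'_j$. An automorphism as in (3) is diagonal in this basis, and the curves (iv) and (v) force all its diagonal entries to agree.

It remains to produce any prescribed number of disjoint copies of these curves. Copies of curves of $T$ in different fibres are disjoint, and likewise for $T'$. Place a curve $\Gamma\subset T$ in the fibre over $v_0$ and a curve $\Gamma'\subset T'$ in the fibre over $u_0$. They can meet only if $(u_0,v_0)$ lies in the image of $\Gamma\times_S\Gamma'$ in $\CP^1\times\CP^1$. This fibre product has dimension at most one, because $\Gamma$ and $\Gamma'$ are never contracted to the same point of $S$. So the copies are disjoint if all the fibres are taken over general rational points. We choose the numbers of copies to satisfy (2).
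\end{proof}

Let $Z$ be the blow-up of $X$ along $G_1,\dots,G_N$. Denote the exceptional classes by $\eps_l$, and let $\theta_l\in H^4(Z)$ be the class of a fibre of the $l$-th exceptional divisor. The blow-up formula \cite[Thm.~7.31]{Voisin} gives
\[
H^2(Z)=H^2(X)\oplus\bigoplus_l\Z\eps_l,\qquad H^4(Z)=H^4(X)\oplus\bigoplus_l(\Z\eps_l^2\oplus\Z\theta_l),
\]
\[
H^6(Z)=H^6(X)\oplus\bigoplus_l\Z\eps_l\theta_l.
\]
For $y\in H^2(X)$ and $l\neq l'$ we have
\begin{equation}\label{eqn: products}
\eps_l\eps_{l'}=0,\qquad y\eps_l=(y\cdot G_l)\theta_l,\qquad y\theta_l=0,\qquad\eps_l^3\in[G_l]+\Z\eps_l\theta_l.
\end{equation}
In particular $\langle y\eps_l^3,[Z]\rangle=y\cdot G_l$. Let $R\subset H^*(Z;\Z)$ be the subring generated by $H^2(Z;\Z)$. By Lemma~\ref{lem: curves}(1), it contains $H^8(Z;\Z)$.

\begin{prop}\label{prop: rigid}
For $0\neq w\in H^2(Z)$, the map $H^2(Z)\to H^4(Z)$ given by multiplication with $w$ has rank $2$ if $w$ is a multiple of some $\eps_l$, and rank at least $3$ otherwise. Every graded ring automorphism $\Phi$ of $R$ preserves $H^2(X)$ and acts on it as $\pm\mathrm{id}$.
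\end{prop}

\begin{proof}
Write $w=y+\sum t_l\eps_l$ with $y\in H^2(X)$. The products
\[
w\eps_l=(y\cdot G_l)\theta_l+t_l\eps_l^2
\]
lie in independent summands of $H^4(Z)$. If $y\neq0$, at least three of them are nonzero by Lemma~\ref{lem: curves}(1) and (2). If $y=0$, the image of multiplication by $w$ is spanned by the $\eps_l^2$ with $t_l\neq0$ and by a nonzero subspace of the span of the corresponding $\theta_l$. This proves the first assertion. Consequently $\Phi$ permutes the classes $\pm\eps_l$.

By \eqref{eqn: products}, the component of $w^2\eps_l$ in $H^6(X)$ is $t_l^2[G_l]$, and $w^2\eps_l=0$ if $t_l=0$. Hence
\[
H^2(X)=\{w\mid w^2\eps_l=0\text{ for all }l\},
\]
and $\Phi$ preserves this subgroup.

Finally, $\Phi$ acts on $H^8(Z)$ by a sign. If $\Phi(\eps_l)=\pm\eps_{l'}$, the formula for $y\eps_l^3$ shows that the transpose of $\Phi|_{H^2(X)}$ sends $[G_{l'}]$ to $\pm[G_l]$. No two of these classes are negatives of each other, as all are effective. So the transpose permutes them up to sign and preserves the number of times each occurs. By Lemma~\ref{lem: curves}(2) it fixes each up to sign, and by (3) it is $\pm\mathrm{id}$.
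\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: conj}]
The fourfold $Z$ is rational, is defined over $\Q(\zeta)$ and has algebraic cohomology. The same holds for its conjugates, so conjugation identifies all their cohomology rings, together with the Chern classes.

If $\sigma(\zeta)=\rho(\zeta)^{\pm1}$, then $Z^\sigma$ is isomorphic to $Z^\rho$ or to its complex conjugate. In both cases the two are diffeomorphic.

Conversely, write $\sigma(\zeta)=\zeta^k$ and $\rho(\zeta)=\zeta^{k'}$. The variety $Z^\sigma$ is a blow-up of $X_{\zeta^k}$. Conjugation carries the classes $a,a',b,b',c$ to the classes of the same name on $X_{\zeta^k}$. By Theorem~\ref{thm: value} and naturality, their Massey product has the value $\pm k$ on $Z^\sigma$. In the same way it has the value $\pm k'$ on $Z^\rho$. By Proposition~\ref{prop: rigid}, a homotopy equivalence $Z^\sigma\to Z^\rho$ preserves the five inputs up to a common sign. It also preserves the fundamental class up to sign. Hence $k\equiv\pm k'\pmod n$.
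\end{proof}

\begin{cor}
Suppose that $\sigma\in\Aut(\C)$ acts on the group of all roots of unity neither as the identity nor by inversion. Then there is a smooth projective rational fourfold $Z$ such that $Z$ and $Z^\sigma$ have isomorphic integral cohomology rings, rational homotopy types and profinite homotopy types, but are not homotopy equivalent.
\end{cor}

\begin{proof}
Choose $n$ such that $\sigma(e^{2\pi i/n})\neq e^{\pm2\pi i/n}$ and apply Theorem~\ref{Thm: conj}. The rational homotopy types agree by \cite{DGMS}, and the profinite ones by \cite{ArMa}.
\end{proof}

\begin{rem}\label{rem: dim}
Conjugate smooth projective rational varieties of dimension at most three are diffeomorphic. For curves and surfaces this follows from their classification. A rational threefold is simply connected and has torsion-free cohomology \cite{AM}. By \cite{Wall} and \cite{Jupp}, it is then determined up to diffeomorphism by $b_3$, the cubic form on $H^2$, and the classes $w_2$ and $p_1$. Since $H^2$ is the Picard group, conjugation preserves all of these.
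\end{rem}

\section{A homotopy equivalent pair}\label{sec: homeo}

Take $n=8$, let $Z$ be as in Section~\ref{sec: conj}, and choose $\sigma$ with $\sigma(\zeta)=\zeta^3$. Put $Z'=Z^\sigma$. Since $\sigma^2$ fixes $\Q(\zeta)$, we have $(Z')^\sigma=Z$. Let
\[
Y=Z\times Z'\times(\CP^1)^5.
\]
Choose a very ample class $H$ on $Z$ and let $H'=H^\sigma$. Let $t=t_1+\dots+t_5$ be the sum of the point classes of the five lines. The classes
\[
A=H+2H'+t,\qquad B=2H+H'+t
\]
are very ample on $Y$. Exchanging the first two factors identifies $Y^\sigma$ with $Y$, and this identification exchanges $A$ and $B$.

Let $W_1\subset Y$ be a general complete intersection of divisors of classes $2A,3A,B,6B$, and put $W_2=W_1^\sigma$. Then $W_1$ and $W_2$ are the zero sets of transverse sections of
\begin{align*}
V_1&=\mathcal O(2A)\oplus\mathcal O(3A)\oplus\mathcal O(B)\oplus\mathcal O(6B),\\
V_2&=\mathcal O(A)\oplus\mathcal O(6A)\oplus\mathcal O(2B)\oplus\mathcal O(3B),
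\end{align*}
respectively. Both have complex dimension nine. By the Lefschetz theorem, the inclusions $W_i\to Y$ are $9$-connected. In particular, the $W_i$ are simply connected and have the same cohomology as $Y$ in degrees at most $8$. Theorem~\ref{Thm: homeo} is the combination of the next two propositions.

\begin{prop}\label{prop: not homeo}
The manifolds $W_1$ and $W_2$ are not homeomorphic.
\end{prop}

\begin{proof}
Suppose that $W_2\to W_1$ is a homeomorphism. It induces an automorphism $\Phi$ of the cohomology ring of $Y$ in degrees at most $8$. Write $H^2(Y)=\Lambda\oplus\Lambda'\oplus\Lambda''$ according to the three factors $Z$, $Z'$ and $(\CP^1)^5$. We first show that $\Phi$ preserves $\Lambda''$ and either preserves or exchanges $\Lambda$ and $\Lambda'$.

For $0\neq w\in H^2(Y;\Q)$, let $\Ann(w)$ be its annihilator in $H^2(Y;\Q)$. Denote the three components of a class $w$ by $w_i$. If $ww'=0$, the K\"unneth formula gives
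\[
w_i\otimes w'_j+w'_i\otimes w_j=0\qquad(i\neq j).
\]
If $w$ has two nonzero components, these equations imply $\dim\Ann(w)\leq1$. If $w$ comes from one factor, they imply that $\Ann(w)$ is its annihilator in that factor. We have $b_2(Z)-2>5$. So by Proposition~\ref{prop: rigid}, the largest possible value of $\dim\Ann(w)$ is $b_2(Z)-2$. It is attained exactly at the multiples of the exceptional classes $\eps_l$ of $Z$ and $\eps'_l$ of $Z'$. Therefore $\Phi$ permutes these classes up to sign.

Two distinct exceptional classes have product zero exactly if they come from the same factor. So $\Phi$ preserves or exchanges the two families. By \eqref{eqn: products} and Lemma~\ref{lem: curves}(1), the spaces $\Ann(\eps_l)$ together span $\Lambda\otimes\Q$, and likewise for $\Lambda'$. Hence $\Phi$ preserves or exchanges $\Lambda$ and $\Lambda'$.

Now write $\Phi(t_i)=s+y$ with $s\in\Lambda''$ and $y\in\Lambda\oplus\Lambda'$. Then $s\neq0$, since $\Phi$ preserves $\Lambda\oplus\Lambda'$. From $\Phi(t_i)^2=0$ we get $s\otimes y=0$, so $y=0$. Thus $\Phi$ preserves $\Lambda''$.

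\emph{Case 1: $\Phi(\Lambda)=\Lambda$.} Rational Pontryagin classes are topological invariants \cite{Nov}, and $H^4(Y)$ is torsion-free. So $\Phi$ sends
\[
p_1(W_1)=p_1(Y)-13A^2-37B^2\qquad\text{to}\qquad p_1(W_2)=p_1(Y)-37A^2-13B^2.
\]
The class $p_1(Y)$ has no component in $\Lambda\otimes\Lambda''$. Hence the components of these two classes in that lattice are $-174\,H\otimes t$ and $-126\,H\otimes t$. They have different divisibility, so no automorphism of the lattice sends one to the other.

\emph{Case 2: $\Phi(\Lambda)=\Lambda'$.} Then $\Phi$ maps the subring generated by $\Lambda$ isomorphically onto the subring generated by $\Lambda'$. Conjugation identifies both with $R$. By Proposition~\ref{prop: rigid}, $\Phi$ sends the five inputs of the Massey product on $Z$ to those on $Z'$, up to a common sign. It also sends the point class of $Z$ to the point class of $Z'$, up to sign.

The $W_i$ have no cohomology in degrees $3$ and $5$, so Remark~\ref{rem: natural} applies to them. By Theorem~\ref{thm: value}, the product on $W_1$ is $\pm1$ times the point class of $Z$. The product on $W_2$ is $\pm3$ times the point class of $Z'$. The latter class has order $8$ in $H^8(W_2;\Z/8)=H^8(Y;\Z/8)$. We obtain $1\equiv\pm3\pmod8$, a contradiction.
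\end{proof}

For the second proposition we use three results of surgery theory for closed smooth manifolds.
\begin{enumerate}
\item[(S1)] A normal map of degree one onto a simply connected manifold $M$ of dimension $4j+2\geq6$ is normally cobordant to a homotopy equivalence if its Kervaire obstruction vanishes \cite{Browder}.
\item[(S2)] There is a class $\kappa\in H^*(G/O;\F_2)$ such that this obstruction equals $\langle V(M)^2\,\vartheta^*\kappa,[M]\rangle$. Here $\vartheta:M\to G/O$ is the normal invariant and $V(M)$ is the total Wu class. This is Sullivan's formula, see \cite[Ch.~4]{MaMi}.
\item[(S3)] Let $q\geq3$ be odd and let $\xi$ be a stable vector bundle over a simply connected finite complex $Y$. Let $M_0,M_1$ be $2q$-manifolds with $q$-connected maps to $Y$, together with identifications of their stable normal bundles with the pullbacks of $\xi$. If $M_0$ and $M_1$ are bordant over $(Y,\xi)$ and have the same Euler characteristic, then they are diffeomorphic \cite[Thm.~D]{Kreck}.
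\end{enumerate}

\begin{prop}\label{prop: homotopy}
The manifolds $W_1$ and $W_2$ are homotopy equivalent.
\end{prop}

\begin{proof}
For a Hermitian line bundle $L$, consider the following map, taken from \cite{MP}:
\[
L^2\oplus L^3\longrightarrow L\oplus L^6,\qquad(z,w)\longmapsto(\bar zw,\;z^3+w^2).
\]
Only zero is sent to zero. The map is weighted homogeneous under positive real scalars, hence proper. In each fibre, the point $(0,1)$ has three positively oriented preimages with $w=0$ and two negatively oriented ones with $z=0$. So the fibrewise degree is one, and the map induces a fibre homotopy equivalence of sphere bundles \cite{Dold}.

Use this equivalence for $L=\mathcal O(B)$, and its inverse for $L=\mathcal O(A)$. We obtain a proper fibre-preserving map $\psi:V_2\to V_1$ of fibrewise degree one, under which only zero is sent to zero. It defines a class $\vartheta\in[Y,G/O]$.

Let $s_i$ be the section of $V_i$ defining $W_i$. The continuous section $\psi\circ s_2$ of $V_1$ vanishes exactly on $W_2$. Approximate it by a smooth transverse section $s$ whose zero set $W'$ lies in a tubular neighbourhood of $W_2$. Put $\xi=\nu_Y\oplus V_1$, where $\nu_Y$ is the stable normal bundle of $Y$. The stable normal bundles of $W'$ and $W_1$ are the restrictions of $\xi$. A generic homotopy from $s$ to $s_1$ gives a bordism between $W'$ and $W_1$ over $(Y,\xi)$.

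Identify the tubular neighbourhood with $V_2|_{W_2}$ so that $s_2$ becomes the tautological section. Then $W'$ is obtained by making $\psi$ transverse to the zero section over $W_2$. So the projection $W'\to W_2$ is the normal map of degree one with normal invariant $\vartheta|_{W_2}$ and target bundle $\xi|_{W_2}$.

The tangent bundle of $W_2$ is stably the restriction of $TY-V_2$, so the Wu class of $W_2$ is restricted from $Y$. By (S2), the Kervaire obstruction is therefore the value on $[W_2]$ of a class in $H^{18}(Y;\F_2)$. But $[W_2]$ is Poincar\'e dual to $36A^2B^2$, which is divisible by two. Hence the obstruction vanishes.

By (S1), the map $W'\to W_2$ is normally cobordant to a homotopy equivalence $W''\to W_2$. Now $W''$ and $W_1$ are bordant over $(Y,\xi)$, and both map to $Y$ by $9$-connected maps. Their Euler characteristics agree, because $W_1$ and $W_2$ are conjugate. By (S3) with $q=9$, the manifold $W_1$ is diffeomorphic to $W''$, and hence homotopy equivalent to $W_2$.
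\end{proof}

\begin{rem}
We do not know the smallest dimension in which Theorem~\ref{Thm: homeo} holds. Our argument also leaves open whether homeomorphic conjugate projective manifolds can fail to be diffeomorphic.
\end{rem}

\end{document}
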